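# Periodic and chaotic mixed-mode oscillations in coupled FitzHugh–Nagumo oscillators: global analysis of cusped singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical FitzHugh–Nagumo units that are silent in isolation can produce mixed-mode oscillations (MMOs) when coupled repulsively. Kristiansen and Pedersen traced the small oscillations to a cusp of the critical manifold and left the global dynamics open. We construct the global return for an explicit interval of coupling strengths and determine the resulting dynamics in two regimes. At a cusped node, almost every initial condition in a large explicit region is attracted, for small $\epsilon$, to a periodic MMO. A parity rule decides whether the same unit always fires first or the two take turns. Within a distance of order $\epsilon^{5/4}$ from the Hopf bifurcation, the return map is instead governed by a universal function, and a horseshoe realizes every sequence of firing orders. Closer still to the bifurcation, the firing order of a randomly started solution converges in law to fair coin tossing. The proofs are not computer assisted.

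## 1 Introduction

When two identical cells inhibit each other, the equations favor neither of them, yet typically one fires first. In slow-fast models this choice can be made during a long episode of small-amplitude oscillations (SAOs), which is followed by a large excursion. The resulting patterns are called mixed-mode oscillations (MMOs) [3]. Explaining them requires a local mechanism that creates the SAOs and a global mechanism that returns orbits to it [2]. The second is often assumed or checked numerically, because it involves non-integrable flows far from any singularity.

We analyze both mechanisms for the pair of FitzHugh–Nagumo units

$$
\dot v_i=-v_i^3+3v_i-w_i+g(v_j-v_i),\qquad \dot w_i=\epsilon(v_i-c),\qquad \{i,j\}=\{1,2\},\tag{1}
$$

with $g<0$ and $0<\epsilon\ll1$. This model was used in [14] to explain coupling-induced bursting.

### 1.1 Background

System (1) commutes with the exchange $\mathcal S$ of the two units. Its only equilibrium has $v_1=v_2=c$ and undergoes a subcritical Hopf bifurcation at $c=v_s:=\sqrt{1-2g/3}$.

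Kristiansen and Pedersen [10] showed that the point $f_1$ of the critical manifold with $v_1=v_2=v_s$ is a cusp. For $c_*<c<v_s$, where $c_*:=(1-g/2)/v_s$, it is a stable node of the desingularized reduced problem, with eigenvalue ratio

$$
\mu=\frac{-g}{3v_s(v_s-c)}-1>1 .
$$

They call it a *cusped node*, and a *cusped saddle-node* when $c=v_s$. Using blowup and the Weber equation, they proved that orbits passing a cusped node with $\mu\notin\mathbb N$ make $\lfloor\mu\rfloor$ half-turns. They also described the SAOs for $v_s-c$ of order $\sqrt\epsilon$.

These results are local. The existence of a return, and the question of whether the MMOs are one-sided or alternating, are left open in [10].

### 1.2 Biophysical interpretation

We say that unit $i$ *fires* when $v_i$ decreases through $0$. A *cycle* is a passage near $f_1$ followed by an excursion in which each unit fires exactly once. The unit that fires first is the *leader* of the cycle. We will see that the other unit fires on the rebound, when the leader recovers. The sequence of leaders is thus the basic observable output of the pair.

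### 1.3 Main results

The following theorem summarizes Theorem 10, Proposition 13 and Theorem 14. Its range of couplings contains the value $g=-1$ used in the simulations of [10].

**Theorem 1.** *Let $-9/7\le g\le-3/4$ and $\Omega_0=\{(v,w)\in\mathbb R^4: w_1,w_2<20\}$.*

*Fix $c\in(c_*,v_s)$ with $\mu\notin\mathbb N$ (the cusped node).*

1. *For all small $\epsilon$, system (1) has attracting periodic MMOs. If $\lfloor\mu\rfloor$ is odd, there are two, exchanged by $\mathcal S$, each with a fixed leader. If $\lfloor\mu\rfloor$ is even, there is one, invariant under $\mathcal S$, on which the leader alternates.*
2. *There is an open set of full measure in $\Omega_0$, independent of $\epsilon$, each compact subset of which lies in the basin of these orbits for all small $\epsilon$.*

*Next let $c=v_s-\sigma\epsilon^{5/4}$, with $\sigma$ in a bounded subset of $[0,\infty)$ (the cusped saddle-node).*

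3. *In a rescaled coordinate $X$, the return map is asymptotically one-dimensional, of the form $X\mapsto\Psi(\Theta(X))$. Here $\Psi$ is a $\pi$-periodic function determined by the parameter-free equation $U'=-Z+U^3$, $Z'=U$. The slope of $\Theta$ is asymptotically constant and proportional to $1/\sigma$; it diverges if $\sigma\to0$.*
4. *For all small $\epsilon$ and all such $\sigma$, there is a hyperbolic invariant set whose orbits realize every bi-infinite sequence of leaders.*
5. *There is $\sigma_*>0$ such that the limiting map is uniformly expanding if $\sigma<\sigma_*$. If $\sigma>\sigma_*$, attracting periodic MMOs of each of the two kinds in item 1 exist on intervals of $\epsilon$ accumulating at $0$.*
6. *Suppose that $\sigma\to0$ as $\epsilon\to0$, for example $c=v_s$. Draw the initial condition from any fixed probability density on $\Omega_0$. Then for every $N$, each of the $2^N$ possible leader sequences for the first $N$ cycles has probability tending to $2^{-N}$.*

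The exponent $5/4$ arises as follows. Orbits leave the cusp with a spread of order $\epsilon^{3/4}$ in $w_1-w_2$. The return converts this into a relative spread of the same order in the amplitude of the next SAOs. The slow outward spiral then converts amplitude into phase, with a gain of order $\sqrt\epsilon/(v_s-c)$.

**Remark (related work).** Pedersen [13] and Vo and Wang [19] extended the local theory of [10] to other inhibitory couplings. That the parity of the number of twists selects the direction of escape was observed in [10, 19]. The passage from a return to a stable periodic orbit follows the scheme of [2].

Chaos was found numerically for repulsively coupled excitable units in [20]. The conversion of amplitude into phase at a saddle-focus goes back to Shilnikov [16]. Near Hopf points it has been studied, under hypotheses on the return, in [1, 8, 11, 12, 15]. The last step in the proof of item 6 is the method of arbitrary functions of Poincaré and Hopf [9].

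To our knowledge, the return mechanism for (1), the attraction of almost all initial data, the scale $\epsilon^{5/4}$, the map $\Psi$ and the limit law are new.

### 1.4 Overview

Section 2 describes the singular dynamics globally and proves that it persists away from the cusp. Sections 3 and 4 give $C^1$ descriptions of the passage near the cusped node and the cusped saddle-node, and combine them with the return. Section 5 concludes. The letters $C$ and $\nu$ denote positive constants independent of $\epsilon$, which may change from line to line.

## 2 GSPT analysis of (1)

Put $k=\sqrt{1-g/3}$. We divide $v$ and $c$ by $k$, $w$ by $3k^3$ and $\epsilon$ by $9k^4$, and multiply time by $3k^2$. Keeping the same names, we obtain

$$
\dot v=h(v)-w,\qquad \dot w=\epsilon(v-\mathbf c),\qquad h_i(v)=\varphi(v_i)-bv_j,\qquad \varphi(r)=r-\tfrac13r^3,\tag{2}
$$

where $\mathbf c=(c,c)$ and $b=-g/(3-g)$. The value $v_s$ becomes $s=\sqrt{1+b}$, and

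$$
\tfrac15\le b\le\tfrac3{10},\qquad 1<c_*=\frac{1+b/2}{s}<c\le s,\qquad \frac1{\mu+1}=\frac{s(s-c)}b .
$$

The set $\Omega_0$ is mapped into $\Omega=\{w_1,w_2<5\}$. We write

$$
x=\tfrac12(v_1+v_2),\quad u=\tfrac12(v_1-v_2),\quad W=\tfrac12(w_1+w_2),\quad z=\tfrac12(w_1-w_2).
$$

### 2.1 Analysis of the layer problem

The critical manifold is $w=h(v)$, or equivalently

$$
W=x\left(1-b-\tfrac13x^2-u^2\right),\qquad z=u\left(s^2-x^2-\tfrac13u^2\right).\tag{3}
$$

With $p_i=v_i^2-1$ we have $Dh=-\begin{pmatrix}p_1&b\\ b&p_2\end{pmatrix}$, with determinant $D=p_1p_2-b^2$. The attracting part $\{p_1>0,\ D>0\}$ has four sheets $C^{++},C^{+-},C^{-+},C^{--}$, named after the signs of $v_1,v_2$. They are bounded by folds $F^{++},\dots,F^{--}$, on which $(b,-p_1)$ is a null vector of $Dh$.

Since $\log(r^2-1)$ is strictly concave, each closed sheet is strictly convex in the $v$-plane. As $Dh$ is negative definite inside, *$h$ is injective on each closed sheet*.

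By convexity and symmetry, $x\ge s$ on $\overline{C^{++}}$, so $z$ has the sign of $-u$ there. The tangent to $\varphi$ at $s$ gives $w_i\le w_s-2b(x-s)$ on this sheet, where $w_s=\frac23s(1-2b)\in(0,\frac12)$ is the value of $w_i$ at $f_1$. Hence

$$
w_1,w_2\le w_s\ \text{ on }\overline{C^{++}},\qquad w_1,w_2\ge-w_s\ \text{ on }\overline{C^{--}}.\tag{4}
$$

We call $C^{+-}$ and $C^{-+}$ the *mixed* sheets and write their points as $(a,-m)$ and $(-m,a)$, with $a,m>1$. By (3), $W$ has the sign of $-x$ on them. On their folds, the conditions $a>s$, $m<s$ and $x>0$ are equivalent. In particular,

$$
w_2=-\varphi(m)-ba<-\tfrac23s^3<-w_s\qquad\text{on }F^{+-}\cap\{a>s\}.\tag{5}
$$

A *jump* is a layer orbit that leaves a fold point along the null vector. The layer problem is competitive, so jumps are controlled by the usual monotonicity argument [17].

**Lemma 2.** *Along a jump, $\dot v_1\dot v_2<0$. The jump converges to a point $E$ in the closure of a different attracting sheet. If $v_i$ changes sign during the jump, then $|E_i|>2$.*

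*Proof.* The velocity solves $\ddot v=Dh\,\dot v$. The off-diagonal entries are negative, so the initially opposite signs of $\dot v_1,\dot v_2$ persist. Layer orbits are bounded, so the jump converges to an equilibrium $E$.

The eigenvector $e$ for the largest eigenvalue of $Dh(E)$ has entries of opposite signs. If this eigenvalue were positive, $|e\cdot\dot v|$ would eventually increase, contradicting $\dot v\to0$. Thus $E$ lies on a closed attracting sheet, and on a different one by injectivity.

If $v_i$ increases through $-1$, then $w_i+bv_j<-\frac23$ at that moment, and $v_j$ decreases afterwards. Hence $\varphi(E_i)=w_i+bE_j<-\frac23$, so $E_i>2$. The decreasing case is symmetric. ∎

### 2.2 Analysis of the reduced problem

The reduced problem is $w'=v-\mathbf c$ with $w=h(v)$. Multiplication by $D$ gives the desingularized system

$$
\dot v_1=-p_2(v_1-c)+b(v_2-c),\qquad \dot v_2=b(v_1-c)-p_1(v_2-c).\tag{6}
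$$

On a fold, $\dot v_1=-b\dot v_2/p_1$, and therefore

$$
\dot D=2p_1^{-2}\,\dot v_2\,(v_2p_1^3-v_1b^3).\tag{7}
$$

A fold point with $\dot D<0$ is a *jump point*. The nonvanishing of the last two factors in (7) is, respectively, the normal switching condition and the nondegeneracy of the fold [18].

**Lemma 3.** *The reduced flow on the attracting sheets leaves $\Omega$ forward invariant. Within $\Omega$:*

1. *Every orbit on $C^{++}$ converges to $f_1$.*
2. *Every orbit on $C^{--}$ with $u\neq0$ reaches a jump point in finite time.*
3. *Every orbit on a mixed sheet reaches a jump point in finite time. Along it, $a$ and $m$ decrease, and $W=0$ can only be crossed downwards.*

*Proof.* Suppose that $w_1=5\ge w_2$ and $v_1\ge c$. Then $m=-v_2>14$. If $v_1\ge m$, then $w_1\le\varphi(v_1)+bv_1<0$. If $v_1<m$, then $w_2\ge\frac13m^3-s^2m>5$. Both are impossible, which proves invariance.

On $F^{++}$ or $F^{--}$, assume by symmetry that $|v_1|>s>|v_2|$, and put $r=p_1/b=\sqrt{p_1/p_2}$. Then

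$$
1<\frac{|v_1|}{|v_2|}<r<\frac{|v_1|-1}{|v_2|-1}.
$$

Since $c>1$, it follows that $\dot v_2=b[(v_1-c)-r(v_2-c)]>0$ on both folds. By (7), $\dot D>0$ on $F^{++}$ and $\dot D<0$ on $F^{--}$, except at $\pm(s,s)$.

Thus $C^{++}$ is forward invariant under (6). On it $\dot W=D(x-c)>0$, so orbits are bounded by (3). Their limit sets are invariant subsets of $F^{++}$, hence equal to $\{f_1\}$.

On $C^{--}$ we have $w_i'<-2$, so the fold is reached in finite time by (4). The point $(-s,-s)$ is avoided because $\dot u=u(v_1v_2-2cx+1-b)$ makes $|u|$ increase.

On $C^{+-}$ we have $\dot a=-(m^2-1)(a-c)-b(m+c)$, which is negative if $a\ge c$. If $a<c$, then $w_2<5$ forces $m<3$, and $c-a<b/2$ again gives $\dot a<0$. The identity $(m^2-1)\dot m=b\dot a-D(m+c)$ now gives $\dot m<0$. The orbit is therefore bounded, and $w_2'<-2$ brings it to the fold in finite time. There $\dot D<0$ by (7). Finally, $W=0$ implies $x=0$ and $W'=-c$. ∎

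### 2.3 The singular return mechanism

The *singular orbit* of a point begins with its layer orbit and continues with alternating slow segments and jumps. We call it *regular* if:

- every landing point, including the first, lies in an open attracting sheet;
- every slow segment except the last ends at a jump point, and $N\cdot(E-\mathbf c)\ne0$, where $N$ is the null vector there and $E$ is the next landing point;
- after finitely many jumps it lands on $C^{++}\cap\{u\neq0\}$.

Since $N$ is normal to the image of the fold in the $w$-plane, the second condition says that the curve of landing points is transverse to the reduced flow.

The next lemma shows that the units cannot keep triggering each other.

**Lemma 4.** *Suppose that a singular orbit in $\Omega$ jumps from $F^{+-}\cap\{a>s\}$ to $C^{-+}$. Then its next jump lands in $C^{++}$.*

*Proof.* Let $(-m_0,a_0)$ be the landing point. Lemma 2, the inequality $W<0$ and (5) give

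$$
2<m_0<a_0,\qquad \varphi(a_0)+bm_0<-\tfrac23s^3=\varphi(2s)+2bs .
$$

Put $\gamma=2b/0.86$ and $\Gamma(a,m)=(a+1)^2-(m-1)^2-\gamma(m-1)$. We claim that

$$
\Gamma(a_0,m_0)\ge\Gamma(2s,2s)=8s-\gamma(2s-1)>2.86^2 .
$$

If $a_0\ge2s$, the first inequality follows from $\Gamma(a_0,m_0)\ge\Gamma(a_0,a_0)=4a_0-\gamma(a_0-1)$. Otherwise $3(2s-a_0)\le\varphi(a_0)-\varphi(2s)<b(2s-m_0)$, and it follows from $\partial_a\Gamma<7$ and $\partial_m\Gamma<-2$ on $[2,2s]^2$. For the second inequality, $8s-\gamma(2s-1)$ is concave in $b$ and exceeds $8.2$ at $b=\frac15$ and at $b=\frac3{10}$.

While $a\ge1.86$ on the slow segment, the ratio $r=(a-c)/(m+c)$ lies between $0$ and $(a-1)/(m+1)$. So (6) gives

$$
\frac{da}{dm}=\frac{(m^2-1)r+b}{br+a^2-1}\le\frac{m-1+\gamma/2}{a+1}.
$$

Since $m$ decreases, $\Gamma$ does not decrease. As $(a+1)^2\ge\Gamma$, we conclude that $a>1.86$ up to the fold.

At the fold, put $\delta=a-1>0.86$. Then $m^2=1+b^2/(a^2-1)<1.02^2$. The quadrant $\{v_1\le2+b\delta/3,\ v_2\ge1.03\}$ contains the jump point and traps the layer flow. Indeed, on its two edges we have, respectively,

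$$
\dot v_1<\left(-\tfrac23-b\delta\right)-b+\tfrac23+ba=0,
$$

$$
\dot v_2\ge\delta^2+\tfrac13\delta^3-0.001-0.3\,(3.02+0.1\,\delta)>0 .
$$

By Lemma 2 the landing point has $E_1>2$ and $E_2\ge1.03$. There $D>3\cdot0.06-b^2>0$. ∎

**Proposition 5.** *The set $\mathcal U$ of points of $\Omega$ with a regular singular orbit is open and has full measure in $\Omega$.*

*Proof.* All the conditions for regularity are open. We prove full measure in three steps.

*Transversality.* Orient $N$ along the jump. If $E$ lies on a mixed sheet, Lemma 2 shows that $N$ and $E-\mathbf c$ have the same sign pattern. Jumps from $F^{--}$ are of this type, since one coordinate decreases. By symmetry it remains to consider jumps from $(a,-m)\in F^{+-}$. Along these $v_1$ decreases, since otherwise the sheet would not change.

If $E\in C^{++}$, then $E_1<a$ and $E_2>2$. With $N=(-b,a^2-1)$ we get

$$
N\cdot(E-\mathbf c)>(a-1)\,(2(2-c)-b)>0 .
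$$

If $E\in C^{--}$, then $E_1<-2$ and $E_2>-m$. Moreover (4) gives $\varphi(m)<\frac12$, so $m>1.3$. With $N=(1-m^2,b)$ we get

$$
N\cdot(E-\mathbf c)>(m^2-1)(2+c)-b(m+c)>0 .
$$

*Exceptional landings.* If $w$ is a regular value of $h$, the layer problem is a gradient system with hyperbolic equilibria. So the first landing is in an open attracting sheet for almost every initial point. By transversality, each subsequent jump point depends submersively on the initial point. For the same reason, only a null set of initial points lands on the invariant line $u=0$.

A jump can land on a fold only if two distinct fold points have the same image $w$. Apart from the cusps $\pm(s,s)$, the folds are immersed by $h$. If the two image curves are tangent, the null vectors are parallel, so the two points have the same $|v_1|$ and $|v_2|$. Changing one sign changes $h$, and changing both forces $w=0$. All other intersections are transverse. Thus only countably many jump points lead to such a landing, and only a null set of initial points reaches them.

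*Termination.* Suppose that one of the remaining singular orbits never lands on $C^{++}$. It then has infinitely many mixed segments. By (4), (5) and Lemma 4, each of them ends with $a\le s$, that is, with $W\ge0$. By Lemma 3, $x\le0$ on all slow segments, so $W'\le-c$ throughout. Hence $W\ge0$ at all times, and $w$ stays in a compact set.

Each mixed segment after the first runs from $a>2$ to $a\le s$. By injectivity of $h$ and compactness, its duration is bounded below. This contradicts $W'\le-c$ and $W\ge0$. ∎

Two layer orbits leave the cusp, one for each sign of $u$; see (8) below.

**Proposition 6.** *The orbit leaving $f_1$ with $u>0$ begins a regular singular orbit with itinerary*

$$
f_1\to C^{+-}\to C^{-+}\to C^{++}\cap\{u>0\}.
$$

*Its first landing point has $x=\frac12(\sqrt{3b}-s)<0$.*

*Proof.* We solve (3) with $W=w_s$, $z=0$ and $u>0$. This gives $u^2=3(s^2-x^2)$ and $x=\frac12(-s\pm\sqrt{3b})$. At these points $D=\frac83u^2(\pm s\sqrt{3b}-b)$. Lemma 2 selects the upper sign. The landing point therefore lies in $C^{+-}$, with $s<a<\sqrt3\,s$.

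Suppose that $a$ decreases to $s$ on the slow segment. At that moment $m\ge s$, so $w_1=\varphi(s)+bm\ge\frac23s^3$ and $W\ge0$. By Lemma 3, $W'\le-c$ until then, so the elapsed time is at most $w_s/c$. Since $w_1'\le\sqrt3\,s-c$ and $b\ge\frac15$,

$$
w_1\le\frac{\sqrt3\,s\,w_s}{c}\le\frac23s^3\,\frac{\sqrt3\,(1-2b)}{1+b/2}<\frac23s^3,
$$

a contradiction. Thus $a>s\ge c$ up to the fold, where $w_1>w_s$ and $w_2<-w_s$. By (4) and Lemma 2, the jump lands in $C^{-+}$ with $a,m>2$. By Lemma 4, the next one lands in $C^{++}$. Transversality was shown in the preceding proof.

It remains to find the final sign of $u$. Along a mixed fold, $m$ is a decreasing function of $a$. So $A(a)=\varphi(a)+bm$ and $B(a)=-\varphi(m)-ba$ are both decreasing. The two jumps occur at $w=(A(a_1),B(a_1))$ and $w=(B(a_2),A(a_2))$ for some $a_1,a_2$.

By (4), $A(a_2)\le w_s<A(a_1)$, so $a_2>a_1$. Since $w_2$ increases between the jumps, $B(a_2)<B(a_1)<A(a_2)$. Hence $z<0$, and so $u>0$, at the last landing. ∎

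Thus an orbit that leaves with $u>0$ has unit 2 as its leader and comes back with $u>0$. The case $u<0$ is the mirror image.

### 2.4 Center manifold reduction

At $f_1$ the layer problem has the single nonzero eigenvalue $-2b$. As in [10], there is a symmetric center manifold

$$
x=s-\frac{W-w_s+su^2}{2b}+\cdots,
$$

of any prescribed finite smoothness, including in $(\epsilon,c)$. We straighten its stable fibers [5], let $\xi$ be the fiber coordinate, and from now on let $u,W,z$ refer to the base point. Then $\dot u=-z+uF$ with $F=s^2-x^2-u^2/3$.

Replacing $W$ by $y=F|_{u=z=0}=(s/b)(W-w_s)+\cdots$, we obtain

$$
\begin{gathered}
\dot u=-z+uF,\qquad \dot y=\epsilon G,\qquad \dot z=\epsilon u,\\
F=y+\beta u^2+\cdots,\qquad G=(d-y)G_1(y)-\frac{\kappa\beta}{2b}u^2+\cdots,
\end{gathered}\tag{8}
$$

where

$$
d=s^2-c^2,\qquad \beta=\frac{3+2b}{3b},\qquad \kappa=\frac{3+3b}{3+2b}\in(1,1.1).
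$$

The omitted terms are even in $(u,z)$ and are $O\big(u^2(|y|+u^2+\epsilon)+|uz|+z^2\big)$. The factor $d-y$ appears because $x-c=(d-y)/(x+c)$ on the axis $u=z=0$. The function $G_1$ is positive, and $G_1(0)=1/(2b)$ for $c=s$, $\epsilon=0$. At the origin, for $\epsilon=0$, we have $G=G_0:=s(s-c)/b\in[0,\frac12)$.

To leading order, the desingularized reduced problem is

$$
\dot u=-(1-G_0)u,\qquad \dot y=-G_0(y+3\beta u^2).
$$

Its strong stable manifold is $y=3\beta G_0u^2/(2-3G_0)+O(u^4)$. This lies outside the attracting sheet $y<-3\beta u^2+O(u^4)$. So, as noted in [10], all orbits on $C^{++}$ approach $f_1$ tangentially to $u=0$. In particular $R:=z^2/y^4\to0$ along them.

For small $u_*,y_*>0$ we use the sections

$$
\Sigma^\pm_{\rm in}=\{y=-y_*,\ \pm u>0\},\qquad \Sigma^\pm_{\rm out}=\{u=\pm u_*\}.
$$

On $\Sigma^\pm_{\rm in}$ we take the coordinates $\ell=\log|z|$ and $n\in\mathbb R^2$, where $n$ is the deviation of $(\xi,u)$ from a symmetric Fenichel slow manifold.

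The variable $\xi$ and its derivatives with respect to initial data are $O(e^{-bt})$, since the linear part of (8) is nilpotent at $\epsilon=0$. Each passage from $\Sigma_{\rm in}$ to $\Sigma_{\rm out}$ considered below lasts at least $\nu/\epsilon$. Hence $\xi$ is $O(e^{-\nu/\epsilon})$ in $C^1$ at the exit, and we omit it from now on.

### 2.5 The global map for $\epsilon>0$

From here on, $c$ may depend on $\epsilon$, with a limit $c_0\in(c_*,s]$. Singular orbits refer to $c_0$.

**Lemma 7.** *Let $\mathcal K\subset\mathcal U$ be compact and let $y_*$ be small. The transition map from a neighborhood of $\mathcal K$ to $\Sigma^\pm_{\rm in}$, along the singular orbits, satisfies*

$$
\ell=\ell_0+o(1),\qquad n=O(e^{-\nu/\epsilon})\qquad\text{in }C^1,
$$

*and $R<\frac12$ on its image. Locally $\ell_0$ is a function of $w$ alone. The kernel of $d\ell_0$ in the $w$-plane is the line spanned by $E_0-\mathbf c$, where $E_0$ is the first landing point.*

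*Proof.* Away from jump points, the $C^1$ convergence follows from regular perturbation theory and Fenichel theory [5]. At a jump point, orbits converge to the singular orbit by [18], after a center manifold reduction. Convergence of derivatives at folds is treated in [7]; we include a short argument for what we need.

Write the reduced system as $\dot{\tilde x}=f(\tilde x,w,\epsilon)$, $\dot w=\epsilon\gamma(\tilde x,w,\epsilon)$, with $\tilde x$ scalar, the fold at $\tilde x=0$, and $f_w\gamma>0$. Consider the passage from $\tilde x=-r$ to $\tilde x=r$. It takes slow time $O(r)$. Along it $f>0$, because this holds initially and $\dot f=f_{\tilde x}f+\epsilon f_w\gamma$.

For a solution of the variational equation put $\vartheta=\epsilon\,\delta\tilde x/f$. Then

$$
\dot\vartheta=\frac\epsilon f\,(f_w\delta w-\vartheta f_w\gamma),\qquad \dot{\delta w}=f\gamma_{\tilde x}\vartheta+\epsilon\gamma_w\delta w .
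$$

On the first section $\vartheta=0$. Also $f_w\delta w=o(1)$ there, since incoming vectors are exponentially close to being tangent to the slow manifold.

The first equation gives $|\vartheta|\le C\sup|f_w\delta w|$. As $\int f\,dt=2r$, the second shows that $\delta w$ changes by $O(r)|\delta w|$. Therefore $f_w\delta w$, and hence $\vartheta$, is $O(r)|\delta w|+o(1)$. The derivative of the transition map is $\delta w-\vartheta\gamma$. Letting $\epsilon\to0$ and then $r\to0$, we see that it converges to the derivative of the singular jump, which leaves $w$ unchanged.

Finally, $\ell_0$ is the projection along the reduced flow on the first sheet, followed by maps between curves. These are local diffeomorphisms by regularity. ∎

By Proposition 6, the lemma applies near the origin $\xi=y=z=0$ of $\Sigma^+_{\rm out}$ and gives a map $\Sigma^+_{\rm out}\to\Sigma^+_{\rm in}$. The $W$-component of $E_0-\mathbf c$ is $x-c<0$. Hence

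$$
A_0:=\partial_z\ell_0(0)\ne0.\tag{9}
$$

## 3 Blowup analysis of the cusped node

We use the blowup weights of [10]. In the scaling chart,

$$
u=\epsilon^{1/4}\beta^{-1/2}U,\qquad y=\epsilon^{1/2}Y,\qquad z=\epsilon^{3/4}\beta^{-1/2}Z,\qquad \tau=\epsilon^{1/2}t .
$$

We write $\zeta=(U,Z)$, and a prime now means $d/d\tau$. On compact sets,

$$
U'=-Z+U\big(Y+U^2+O(\sqrt\epsilon\,|\zeta|^2)\big),\qquad Z'=U,\qquad Y'=G.\tag{10}
$$

An *entering orbit* starts on $\Sigma^\pm_{\rm in}$ with $n=O(e^{-\nu/\epsilon})$ and with $\ell$ in a fixed compact set on which $R\le\frac12$. All estimates are uniform over entering orbits.

### 3.1 Analysis in the entry region

The following lemma serves both cases.

**Lemma 8.** *Let $c_0<s$, or let $0\le d\le\sqrt\epsilon$. Choose $\delta_0>0$ small, and then $M$ large and $y_*$ small. Every entering orbit reaches $Y=-M$, and satisfies $|z/(uy)-1|\le\delta_0$ and $R\le1$ on the way. At $Y=-M$:*

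1. *$|z|\ge\epsilon^C$ if $c_0<s$, and $e^{-C/\sqrt\epsilon}\le|z|\le e^{-\nu/\sqrt\epsilon}$ if $c_0=s$.*
2. *$\partial_\ell\log|z|=J(\ell)+o(1)$ with $J$ continuous and positive, and $\partial_\ell\log|z/u|=O(R)$.*
3. *The $n$-derivatives of $\log|z|$ and $\log|z/u|$ are $O(e^{C/\sqrt\epsilon})$.*

*Proof.* Put $p=z/u$ and $\varpi=p/y$, so that $\dot p=\epsilon+p(p-F)$. In the stated region $u^2=O(Ry^2)$, $G\asymp d+|y|$ and $\epsilon\le y^2/M^2$. We compute

$$
\dot\varpi=y\,\varpi(\varpi-1)+O\big(y^2+\epsilon/|y|\big),\qquad \frac{\dot R}R=-\frac{2\epsilon}{|y|}\Big(\frac1\varpi-2G\Big).
$$

Since $y<0$ and $G_0<\frac12$, the region is invariant and $-\dot R/R\asymp\epsilon/|y|$. The integral $\int\epsilon\,dt/|y|=\int dy/(|y|G)$ is of order $\log(1/\epsilon)$ if $c_0<s$, and of order $\epsilon^{-1/2}$ if $c_0=s$. This proves item 1.

Let $j=\delta\log|z|$ and $k=\delta\log|p|$ be variations at fixed $y$. They satisfy

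$$
\frac{dj}{dt}=-\frac\epsilon p\Big(k+\frac{\delta G}G\Big),\qquad
\frac{dk}{dt}=\Big(p-\frac\epsilon p\Big)k-\delta F-\Big(\frac\epsilon p+p-F\Big)\frac{\delta G}G .
$$

Here $|\delta F|+|\delta G|\le CRy^2(|j|+|k|)$. So, with $C$ independent of $y_*$ and $M$,

$$
\Big|\frac{dj}{dt}\Big|\le\frac{C\epsilon}{|y|}\big(|k|+R|y||j|\big),\qquad \frac{d|k|}{dt}\le-\frac{|y|}2|k|+CRy^2|j| .
$$

Thus $\max(|j|,|k|)$ grows at a rate of at most $C\epsilon/|y|$, which proves item 3.

These inequalities also make the cone $|k|\le C_1R|y||j|$ invariant, for a large constant $C_1$, if $M$ is large and $y_*$ is small. Indeed, on its boundary the logarithmic derivative of $R|y||j|$ is $O(|y|/M^2)$. The vector $\partial_\ell$ starts in this cone, with $j=1$, because $p=F$ on the critical manifold.

Inside the cone, $|d\log j/dt|\le C\epsilon R\le C|y||\dot R|$. So for any $y_1<y_*$, the quantity $\log j$ changes by $O(y_1)$ beyond $y=-y_1$. Up to $y=-y_1$, it converges to its value for the reduced flow. Letting $y_1\to0$ proves item 2. ∎

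### 3.2 Analysis in the scaling chart and the exit region

**Proposition 9.** *Fix $c\in(c_*,s)$ with $\mu\notin\mathbb N$. Every entering orbit reaches $\Sigma^+_{\rm out}\cup\Sigma^-_{\rm out}$ after exactly $\lfloor\mu\rfloor+1$ sign changes of $u$. The exit values $(y,z)$ and their $\ell$-derivatives tend to $0$. Their $n$-derivatives are $O(e^{C/\sqrt\epsilon})$.*

*Proof.* At $Y=-M$, the bound $R\le1$ gives $\zeta=O(\epsilon^{1/4})$. Divide $\zeta$ by its norm at this point. On compact $Y$-intervals, every limit of the normalized solutions solves the linearization of (10) with $Y'=G_0$. With $T=Y/\sqrt{G_0}$, this is the Weber equation

$$
U_{TT}-TU_T+\mu U=0 .
$$

The limit has $|Z/(UY)-1|\le\delta_0$ for all $Y\le-M$. It therefore grows algebraically as $T\to-\infty$, and is a multiple of $e^{T^2/4}D_\mu(-T)$, where $D_\mu$ is the parabolic cylinder function.

For $\mu\notin\mathbb N$, this function has $\lfloor\mu\rfloor+1$ real zeros, all simple, and is asymptotic to a nonzero multiple of $T^{-\mu-1}e^{T^2/2}$ as $T\to\infty$ [4, Chapter 8]. In particular $P:=Z/U\to0$. Choose a large $M'$ beyond all the zeros, with $|P|<\frac12$ at $Y=M'$. By regular perturbation theory, the transition from $Y=-M$ to $Y=M'$ has bounded derivative in the variables $(\log|U|,P)$.

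For $Y\ge M'$, $|P|\le1$ and $|u|\le u_*$, equation (8) gives $F\ge y$ and $G\asymp1$. Hence $\Gamma:=U'/U=F/\sqrt\epsilon-P\ge Y/2$. With $S=\log|u|$ as independent variable,

$$
\frac{dY}{dS}=\frac G\Gamma,\qquad \frac{dP}{dS}=\frac1\Gamma-P .
$$

So $|P|\le1$ persists. By Lemma 8, $S$ needs to increase by only $O(\log(1/\epsilon))$. The orbit therefore reaches $|u|=u_*$ with $Y^2=O(\log(1/\epsilon))$ and $|z|\le\sqrt\epsilon\,u_*$.

At fixed $u$, the derivatives of $\Gamma$ with respect to $(Y,P)$ are $O(1)$, and those of $G$ are $O(\sqrt\epsilon)$. Thus $(\delta Y,\delta P)$ grows at most by the factor

$$
\exp\Big(C\!\int\big(\Gamma^{-2}+\sqrt\epsilon\,\Gamma^{-1}\big)dS\Big)\le\exp\Big(C\!\int\big(Y^{-1}+\sqrt\epsilon\big)dY\Big)\le\big(\log(1/\epsilon)\big)^C .
$$

Since $\delta y=\sqrt\epsilon\,\delta Y$ and $|\delta z|=\sqrt\epsilon\,u_*|\delta P|$, the claims follow from Lemma 8. ∎

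### 3.3 Completing the analysis of the cusped node

**Theorem 10.** *Fix $c\in(c_*,s)$ with $\mu\notin\mathbb N$. For small $\epsilon$, the return map near the origin of $\Sigma^+_{\rm out}$, taken modulo $\mathcal S$, is a contraction. Its fixed point gives two mirror-image periodic MMOs with fixed leaders if $\lfloor\mu\rfloor$ is odd, and one periodic MMO with alternating leaders if $\lfloor\mu\rfloor$ is even. Every compact subset of $\mathcal U$ lies in their basin for small $\epsilon$.*

*Proof.* By Proposition 6, Lemma 7 and Proposition 9, the return map converges in $C^1$ to the constant map $0$ on a fixed ball. The large $n$-derivatives do not matter, because they are multiplied by $O(e^{-\nu/\epsilon})$.

The global part preserves the sign of $u$, and the local part multiplies it by $(-1)^{\lfloor\mu\rfloor+1}$. This gives the two cases. Finally, Lemma 7 and Proposition 9 bring any compact subset of $\mathcal U$ into the ball or its mirror image. ∎

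**Remark.** The side of exit is determined by the number of zeros of $u$, which exceeds the number of half-turns by one. Our parity is therefore opposite to that of the conditional rule sketched in the conclusions of [10].

## 4 Analysis of the cusped saddle-node

We now assume

$$
d=\sigma\epsilon^{5/4},\qquad 0\le\sigma\le\sigma_1,
$$

with $\sigma_1$ arbitrary but fixed. This $\sigma$ agrees with that of Theorem 1 up to a factor with a positive limit. All estimates are uniform in $\sigma$.

Put $\lambda=d/\sqrt\epsilon=\sigma\epsilon^{3/4}$ and $\eta=Y-\lambda$. The equilibrium is at $\zeta=0$, $\eta=0$, and the last equation of (10) becomes

$$
\eta'=-\frac{\sqrt\epsilon}{2b}\Big(\eta+\kappa U^2+O\big(\sqrt\epsilon\,(|\eta|+|\zeta|^2)\big)\Big).\tag{11}
$$

### 4.1 The normal form and the function $\Psi$

The eigenvalues at the equilibrium are close to $\pm i$ and $0$. A symmetric polynomial change of coordinates, continuous in the parameters, makes the Taylor polynomial of degree nine rotationally symmetric [6]. The right-hand side of (11) carries a factor $\sqrt\epsilon$. So $\eta$ changes only by $O(\sqrt\epsilon|\zeta|^2)$, and its equation keeps this factor.

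Let $\rho$ be the squared radius and $\alpha$ the angle in the new $\zeta$-coordinates. In any sector $|\eta|\le C\rho$, for $\rho\le\rho_0$ small, averaging the leading terms of (10) and (11) gives

$$
\begin{aligned}
(\log\rho)'&=\Lambda,&\qquad \Lambda&=\lambda+\eta+\tfrac34\rho+\rho\,O(\sqrt\epsilon+\rho),\\
\alpha'&=\omega,& \omega&=1+O(\sqrt\epsilon+\rho),\\
\eta'&=\sqrt\epsilon\,H,& H&=-\tfrac1{2b}\big(\eta+\tfrac\kappa2\rho\big)+\rho\,O(\sqrt\epsilon+\rho).
\end{aligned}\tag{12}
$$

Moreover $\Lambda_\eta=1+O(\sqrt\epsilon+\rho)$, $H_\eta=-\frac1{2b}+O(\sqrt\epsilon+\rho)$ and $\omega_\eta=O(1)$. The $\alpha$-derivatives of $\Lambda,\omega,H$ come only from the Taylor remainder and are $O(\rho^4)$.

For $\epsilon=\lambda=\eta=0$, the system is

$$
U'=-Z+U^3,\qquad Z'=U.\tag{13}
$$

Since $(|\zeta|^2)'=2U^4$, all nonzero orbits of (13) come from the origin and go to infinity.

By (12), $d\alpha/d\log\rho=\Xi(\rho)+O(\rho^2)$ for some function $\Xi$, and the remainder has $\alpha$-derivative $O(\rho^2)$. So the backward limit

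$$
\theta=\lim_{\rho\to0}\Big(\alpha+\int_\rho^{\rho_0}\Xi(r)\,\frac{dr}r\Big)\in\mathbb R/2\pi\mathbb Z
$$

exists along each orbit. It defines a $C^1$ first integral on $\mathbb R^2\setminus\{0\}$ that labels the orbits bijectively. It satisfies $\partial_\alpha\theta=1+O(\rho^2)$ and $\theta(-\zeta)=\theta(\zeta)+\pi$.

**Lemma 11.** *After adding a constant to $\theta$, the orbits of (13) with $0<\theta<\pi$ satisfy $U\to+\infty$ and $Z\to\Psi(\theta)$. Here $\Psi:(0,\pi)\to\mathbb R$ is an increasing $C^1$ diffeomorphism, $\inf\Psi'>0$, and $\Psi'(\theta)\to\infty$ as $\theta\to0$.*

*Proof.* With $r=1/U$ we have $dZ/dr=-1/(1-Zr^3)$, which is regular at $r=0$. So each real number is the limit of $Z$ along exactly one orbit with $U\to+\infty$. These *escaping* orbits correspond diffeomorphically to an open arc of values of $\theta$, disjoint from its translate by $\pi$. The arc has length $\pi$ if we show that all but at most two orbits escape to one side or the other.

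An orbit through $(0,Z_0)$ with $Z_0$ very negative is trapped below the last arc of the orbit with limit $Z=0$, and so it escapes. By symmetry, on a non-escaping orbit $U$ eventually has a fixed sign, say positive. Then $Z$ increases to $+\infty$. For two such orbits $U_1(Z)>U_2(Z)$, the difference $\Delta=U_1^2-U_2^2$ would satisfy

$$
\frac{d\Delta}{dZ}=2(U_1^3-U_2^3)\ge2\Delta^{3/2}
$$

and would blow up at a finite $Z$. So there is at most one non-escaping orbit of each sign.

To estimate $\Psi'$, define $V$ by $U'\,dZ-Z'\,dU=V\,d\theta$. Then $V>0$, since the flow crosses the circles $\rho=\text{const}$ outwards. Liouville's formula gives $V'=3U^2V$. Consequently

$$
\big(V/|\zeta|^3\big)'\ge0,\qquad (U'/V)'=-U/V,\qquad \frac1{\Psi'(\theta)}=\lim_{U\to\infty}\frac{U'}V .
$$

Let $(0,Z_0)$ be the last point of the orbit with $U=0$. Then $Z_0<\Psi(\theta)$. Also $Z_0\le-\nu$, because orbits near the origin keep turning. It follows that

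$$
0<1/\Psi'(\theta)\le|Z_0|/V(0,Z_0)\le C/Z_0^2,
$$

which proves the remaining claims. ∎

We extend $\Psi$ to be $\pi$-periodic. An orbit with $\sin\theta\ne0$ escapes on the side $\pm=\operatorname{sign}\sin\theta$, with $\pm Z\to\Psi(\theta)$.

### 4.2 The passage near the equilibrium

**Proposition 12.** *Every entering orbit approaches the equilibrium and then spirals out to $\rho=\rho_0$. Let $\Theta$ be the value of $\theta$ there, lifted to $\mathbb R$ by counting turns. Then $\Theta\to\infty$ as $\epsilon\to0$, and*

$$
\partial_\ell\Theta=-\frac{2J(\ell)}{\Lambda_1(\ell)}\,(1+o(1)),\tag{14}
$$

*where $e^{-C/\sqrt\epsilon}\le\Lambda_1-\lambda\le e^{-\nu/\sqrt\epsilon}$ and $\partial_\ell\log\Lambda_1=O(1)$.*

*If $\Theta$ stays a fixed distance from $\pi\mathbb Z$, the orbit exits through $\Sigma^\pm_{\rm out}$ with $\pm=\operatorname{sign}\sin\Theta$. There*

$$
\begin{aligned}
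\epsilon^{-3/4}\big(\pm\sqrt\beta\,z,\ y\big)&=(\Psi(\Theta),0)+o(1),\\
\epsilon^{-3/4}\,\partial_\ell\big(\pm\sqrt\beta\,z,\ y\big)&=\big((\Psi'(\Theta),0)+o(1)\big)\,\partial_\ell\Theta .
\end{aligned}\tag{15}
$$

*The $n$-derivatives of $\Theta$, $y$ and $z$ are $O(e^{C/\sqrt\epsilon})$.*

*Proof.* In this proof, *exponentially small* means $O(e^{-\nu/\sqrt\epsilon})$, and $\delta$ denotes the variation induced by $\partial_\ell$.

*Step 1: the linear stage.* Set $\tau=0$ at $Y=-M$, and let $\tau_1=\epsilon^{-9/8}$. Let $Y_0(\tau)$ be the solution on the axis $\zeta=0$ with $Y_0(0)=-M$. It increases to $\lambda$, with $\lambda-Y_0\le Ce^{-\nu\sqrt\epsilon\,\tau}$.

We have $(|\zeta|^2)'=2U^2(Y+O(|\zeta|^2))$ and $\lambda\tau_1=O(\epsilon^{-3/8})$. By Lemma 8 and a continuity argument, $\zeta$ and $Y-Y_0$ remain exponentially small on $[0,\tau_1]$, and $|\zeta|\ge e^{-C/\sqrt\epsilon}$ there.

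Let $\Phi$ be the transition matrix of $U'=-Z+Y_0U$, $Z'=U$, and let $\zeta_0(\tau)=\Phi(\tau,0)\zeta(0)$. We claim that no solution grows much faster than $\zeta_0$:

$$
\|\Phi(\tau,\tilde\tau)\|\le\epsilon^{-C}\,\frac{|\zeta_0(\tau)|}{|\zeta_0(\tilde\tau)|},\qquad 0\le\tilde\tau\le\tau\le\tau_1.\tag{16}
$$

It suffices to check this in three ranges.

- While $Y_0\le-2$, the slope $P=Z_0/U_0$ solves $P'=1+P^2-Y_0P$ and stays in $[-2M,-1]$. For any other solution, $j=Z/Z_0$ and $k=j-U/U_0$ satisfy $k'=(P-1/P)k$ and $j'=-k/P$. They grow at most linearly in $\tau$.
- The range $-2\le Y_0\le-2+\sqrt\epsilon$ lasts a bounded time.
- Afterwards, $Q=U^2-Y_0UZ+Z^2$ is positive definite, with condition number $O(\epsilon^{-1/2})$. Every nonzero solution satisfies $|(\log Q)'-Y_0|\le Y_0'/(2-|Y_0|)$, and the right-hand side has integral $O(\log(1/\epsilon))$.

This proves (16).

Both $\zeta$ and $\delta\zeta$ solve the linear system up to exponentially small changes of its coefficients. In addition, $\delta\zeta$ is forced by $O(|\zeta||\delta Y|)$. The variation $\delta Y$ starts at $0$, is damped, and is forced by $O(\sqrt\epsilon|\zeta||\delta\zeta|)$. By Lemma 8, $\delta\zeta(0)=j_0\zeta(0)$ up to an exponentially small relative error, where $j_0=J+o(1)$. Gronwall's inequality in the norm $|\cdot|/|\zeta_0(\tau)|$, together with (16), gives

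$$
\delta\zeta=j_0\,\zeta+O(e^{-\nu/\sqrt\epsilon})\,|\zeta|\qquad\text{on }[0,\tau_1].
$$

For $\tau\ge\tau_1/2$, $\eta$ is exponentially small, so $(\log|\zeta|^2)'=o(\sqrt\epsilon)$. At $\tau_1/2$, the ratios $\eta/|\zeta|^2$ and $\delta\eta/|\zeta|^2$ are $O(e^{C/\sqrt\epsilon})$. By (11) they are damped at a rate of order $\sqrt\epsilon$ and forced by terms $O(\sqrt\epsilon)$. Since $\sqrt\epsilon\,\tau_1\gg\epsilon^{-1/2}$, both are bounded for $\tau\ge3\tau_1/4$.

From then on (12) applies. It shows that $\chi=\eta/\rho$ satisfies

$$
\chi'=-\frac{\sqrt\epsilon}{2b}\Big(\chi+\frac\kappa2+O(\sqrt\epsilon+\rho)\Big)-\chi\Lambda .\tag{17}
$$

Hence $\chi(\tau_1)=-\kappa/2+o(1)$.

The same estimates bound the relative $n$-derivatives at $\tau_1$ by $e^{C/\sqrt\epsilon}$. So $\rho(\tau_1)=\rho_1(1+o(1))$, where $\rho_1(\ell)$ is its value for $n=0$. Define

$$
\Lambda_1=\lambda+\big(\tfrac34-\tfrac\kappa2\big)\rho_1 .
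$$

At time $\tau_1$ we have shown that

$$
\begin{gathered}
\Lambda=\Lambda_1(1+o(1)),\qquad H=o(\rho_1),\\
\delta\log\rho=2J+o(1),\qquad \delta\alpha=o(1),\qquad \delta\eta=O(\rho_1).
\end{gathered}\tag{18}
$$

The stated properties of $\Lambda_1$ follow.

*Step 2: the outward spiral.* By (12) and (17), the interval $-0.7\le\chi\le0$ is invariant for $\rho\le\rho_0$, if $\rho_0$ is small. On it $\Lambda\asymp\bar\Lambda:=\lambda+\rho$. So $\rho$ increases to $\rho_0$, and we may use $S=\log\rho$ as independent variable. From $|\eta|\le\rho$ and $|d\eta/dS|\le C\sqrt\epsilon$ we get $\eta=O(\sqrt\epsilon\log(1/\epsilon))$.

We now take variations at fixed $S$. By (18), their initial values are

$$
\delta\alpha_1=-\frac{2J}{\Lambda_1}(1+o(1)),\qquad \delta\eta_1=o(\sqrt\epsilon\,\Lambda_1)\,|\delta\alpha_1| .
$$

By (12),

$$
H_\eta\Lambda-H\Lambda_\eta=-\frac1{2b}\Big(\lambda+\big(\tfrac34-\tfrac\kappa2\big)\rho\Big)+O(\sqrt\epsilon+\rho)\,\bar\Lambda\le-\nu\bar\Lambda .
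$$

Here we use $\kappa<\frac32$, which is the subcriticality of the Hopf bifurcation. Differentiating $d\alpha/dS=\omega/\Lambda$ and $d\eta/dS=\sqrt\epsilon H/\Lambda$, we obtain

$$
\Big|\frac{d\,\delta\alpha}{dS}\Big|\le\frac{C}{\bar\Lambda^{2}}\big(|\delta\eta|+\rho^4|\delta\alpha|\big),\qquad
\frac{d|\delta\eta|}{dS}\le-\frac{\nu\sqrt\epsilon}{\bar\Lambda}|\delta\eta|+\frac{C\sqrt\epsilon\,\rho^4}{\bar\Lambda^2}|\delta\alpha| .\tag{19}
$$

As long as $|\delta\alpha|\le2|\delta\alpha_1|$, the second inequality gives

$$
|\delta\eta|\le|\delta\eta_1|\exp\Big(-\nu\sqrt\epsilon\int\frac{dS}{\bar\Lambda}\Big)+C\min(\rho^3,\sqrt\epsilon)\,|\delta\alpha_1| .
$$

Insert this into the first inequality. Since $\bar\Lambda\ge\nu\Lambda_1$, the first term contributes at most $C|\delta\eta_1|/(\sqrt\epsilon\Lambda_1)=o(|\delta\alpha_1|)$. Since $\bar\Lambda\ge\rho$, the other terms contribute $O(\rho)|\delta\alpha_1|$. Therefore, for all $\rho\le\rho_0$,

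$$
\delta\alpha=\delta\alpha_1\big(1+o(1)+O(\rho)\big),\qquad \delta\eta=O(\sqrt\epsilon)\,|\delta\alpha_1| .
$$

Apply this at any fixed $\tilde\rho<\rho_0$. From $\tilde\rho$ to $\rho_0$ the flow is a regular perturbation of (13), which preserves $\theta$. Letting $\tilde\rho\to0$ proves (14).

For arbitrary initial variations, (19) gives in the same way

$$
|\delta\alpha|+|\delta\eta|\le C\big(|\delta\alpha_1|+|\delta\eta_1|/(\sqrt\epsilon\Lambda_1)\big).
$$

This bounds the $n$-derivatives. Also $\Theta\to\infty$, because the orbit turns at nearly unit speed for a time of at least $\tau_1/2$.

*Step 3: the escape.* By symmetry, suppose that $\Theta$ modulo $2\pi$ lies in a compact subset of $(0,\pi)$. Regular perturbation theory applies up to a large fixed value $U=U_1$. By (11), it preserves the bounds $Y=O(\sqrt\epsilon\log(1/\epsilon))$ and $\delta Y=O(\sqrt\epsilon)|\delta\Theta|$.

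For $U\ge U_1$, $u\le u_*$ and bounded $(Z,Y)$, equation (8) gives $U'\ge U^3/2$ and $G=O(\sqrt\epsilon\,U^2)$. The $(Z,Y)$-derivatives of $U'$ and $G$ are $O(U)$ and $O(\sqrt\epsilon)$, respectively. Hence

$$
\frac{dZ}{dU}=O(U^{-2}),\qquad \frac{dY}{dU}=O(\sqrt\epsilon\,U^{-1}),
$$

and the $(Z,Y)$-derivatives of these right-hand sides are $O(U^{-4})$ and $O(\sqrt\epsilon\,U^{-3})$.

Up to $u=u_*$, therefore, $Z$ changes by $O(1/U_1)$ and $\delta Z$ by $O(U_1^{-3})|\delta\Theta|$. The bounds on $Y$ and $\delta Y$ persist. Since $y=\sqrt\epsilon\,Y$, letting $U_1\to\infty$ proves (15). ∎

### 4.3 Completing the analysis of the cusped saddle-node

Let $\ell_\epsilon$ be the $\ell$-coordinate of the image of the origin of $\Sigma^+_{\rm out}$ under the global map. Using (9), define $X$ on $\Sigma^+_{\rm in}$ by

$$
\ell=\ell_\epsilon+\epsilon^{3/4}\beta^{-1/2}A_0X .
$$

Put $\tilde n=e^{\nu_0/(2\epsilon)}n$, where $\nu_0$ is the exponent in Lemma 7. Finally, let

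$$
K=-2\beta^{-1/2}A_0\,J(\ell_0(0))\neq0,\qquad L=\frac{K\epsilon^{3/4}}{\Lambda_1(\ell_\epsilon)} .
$$

Then $K/L=\sigma+O(e^{-\nu/\sqrt\epsilon})$. In particular $|L|$ is bounded below, and $|L|\to\infty$ if $\sigma\to0$.

**Proposition 13.** *Fix $B>0$. For $|X|\le B$ and $|\tilde n|\le1$, we have $\partial_X\Theta=L(1+o(1))$ and $\partial_{\tilde n}\Theta=O(e^{-\nu/\epsilon})$. On*

$$
\mathcal D_B=\{|X|\le B,\ |\tilde n|\le1,\ |\Psi(\Theta)|\le B\}
$$

*the return map $(X,\tilde n)\mapsto(\hat X,\hat n)$, taken modulo $\mathcal S$, is defined and satisfies*

$$
\hat X=\Psi(\Theta)+o(1),\qquad \partial_X\hat X=L\,\Psi'(\Theta)\,(1+o(1)).
$$

*The quantities $\partial_{\tilde n}\hat X$, $\hat n$ and $D\hat n$ are $O(e^{-\nu/\epsilon})$. The side, and hence the leader, is kept if $\sin\Theta>0$ and changed if $\sin\Theta<0$.*

*Proof.* By Lemma 7, the global map has $\partial_z\ell=A_0+o(1)$, and bounded other derivatives, at points tending to the origin of $\Sigma^+_{\rm out}$. Compose this map with (14) and (15). In the terms involving $\tilde n$ or $\hat n$, each factor $e^{C/\sqrt\epsilon}$ is accompanied by a factor $e^{-\nu_0/(2\epsilon)}$. The last claim follows from Proposition 6. ∎

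**Theorem 14.** *Let $\sigma_*=|K|\inf\Psi'>0$.*

1. *For all small $\epsilon$ and all $\sigma\in[0,\sigma_1]$, the return map to $\Sigma^+_{\rm in}\cup\Sigma^-_{\rm in}$ has a compact hyperbolic invariant set on which the sequence of leaders is a conjugacy to the full shift on $\{1,2\}^{\mathbb Z}$.*
2. *Let $c$ depend continuously on $\epsilon$, with $\sigma\to\sigma_0$. If $\sigma_0<\sigma_*$, then for each $B$ and small $\epsilon$, every invariant subset of $\mathcal D_B$ is hyperbolic with one expanding direction. If $\sigma_0>\sigma_*$, then attracting periodic MMOs with a fixed leader, and also ones with alternating leaders, exist on intervals of $\epsilon$ accumulating at $0$.*
3. *Let $\sigma\to0$, and draw the initial point from a fixed probability density on $\Omega$. For each $N$, the orbit completes $N$ cycles with probability tending to $1$. Let $i_k$ be the leader of the $k$th cycle and $X_k$ the value of $X$ at its end. Then $i_1,X_1,\dots,i_N,X_N$ converge in law to independent random variables. In the limit, each $i_k$ is uniform on $\{1,2\}$, and each $X_k$ has density $\pi^{-1}(\Psi^{-1})'$.*

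*Proof.* (1) By Lemma 11 and the lower bound on $|L|$, we can choose a compact interval $I$, far out on the negative axis, such that $|L||I|\ge8\pi$ and $|L|\,\Psi'\circ\Psi^{-1}\ge3$ on a slightly larger interval $\tilde I$.

The interior of $I$ contains two disjoint intervals $I_+$ and $I_-$ on which $\Theta(\cdot,0)$ sweeps $\Psi^{-1}(\tilde I)$ and $\Psi^{-1}(\tilde I)+\pi$, modulo $2\pi$. For every $|\tilde n|\le1$, the function $\hat X$ maps each of them over $I$ with $|\partial_X\hat X|\ge2$. Let $\mathcal X_\pm(\hat X,\tilde n)$ be the inverse branches.

For any bi-infinite sequence of signs $e_k$, the equations

$$
X_k=\mathcal X_{e_k}(X_{k+1},\tilde n_k),\qquad \tilde n_{k+1}=\hat n(X_k,\tilde n_k)
$$

define a contraction in the supremum norm. So each sequence is realized by exactly one orbit, which depends continuously on it. The derivative bounds in Proposition 13 give invariant expanding and contracting cones, hence hyperbolicity. The signs record whether the leader is kept or changed, so lifting to both sides proves item 1.

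(2) If $\sigma_0<\sigma_*$, then $|\partial_X\hat X|\ge1+\nu$ on $\mathcal D_B$, and the same cones apply.

If $\sigma_0>\sigma_*$, choose $\theta_0\in(0,\pi)$ with $|K|\Psi'(\theta_0)<\sigma_0$, and put $X_0=\Psi(\theta_0)$. The lifted phase $\Theta(X_0,0)$ is continuous in $\epsilon$ and tends to infinity. So it equals $\theta_0$ modulo $2\pi$ along one sequence $\epsilon\to0$, and $\theta_0+\pi$ along another.

Along either sequence, near $X_0$, the return map converges in $C^1$ to

$$
(X,\tilde n)\mapsto\big(\Psi(\theta_0+K(X-X_0)/\sigma_0),\,0\big).
$$

This map has a hyperbolic attracting fixed point at $(X_0,0)$. The leader is kept along the first sequence and alternates along the second. The fixed points persist on open intervals of $\epsilon$.

(3) Call a curve in $\Sigma^\pm_{\rm in}$ *flat* if it is a graph $n=n(\ell)$ that is $O(e^{-\nu/\epsilon})$ in $C^1$. Formulas (14) and (15) hold for derivatives along flat curves.

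By Proposition 5 and approximation in $L^1$, we may assume that the initial density is uniform on a small box in $\mathcal U$ on which one partial derivative of $\ell_0$ does not vanish. Foliate the box by segments in that direction. By Lemma 7, each segment is mapped to a flat curve. Its measure is mapped to a density in $\ell$ that is, up to a factor $1+o(1)$, a fixed continuous positive function.

Cut this curve into pieces on which $\Theta$ changes by $2\pi$. By (14) they have length $o(1)$, so the incomplete end pieces have mass $o(1)$. On each complete piece, both the density and $d\Theta/d\ell$ are constant up to a factor $1+o(1)$. Conditionally on the piece, $\Theta$ modulo $2\pi$ is therefore uniform up to such a factor.

Fix $B$ and discard the points with $|\Psi(\Theta)|>B$. Their conditional mass is $q_B+o(1)$, where $q_B\to0$ as $B\to\infty$. If we cut at multiples of $2\pi$, two arcs remain in each piece, one for each leader. By (15) and Lemma 7, each arc returns as a flat curve over $|X|\le B+o(1)$, carrying the conditional density

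$$
\frac{1+o(1)}{2\pi}\,(\Psi^{-1})'(X).
$$

This density does not depend, to leading order, on the piece or on the leader.

Since $|L|\to\infty$, the pieces of the new curves again have length $o(1)$, now in the variable $X$. So the argument can be repeated. After $N$ steps we obtain the stated product law, up to an error of at most $Nq_B+o(1)$. Now let $B\to\infty$. ∎

Theorem 1 follows from Proposition 5, Theorem 10, Proposition 13 and Theorem 14.

## 5 Conclusions

The return mechanism of (1) has been obtained from the monotonicity of the layer problem and one explicit barrier function. It brings almost every singular orbit in $\Omega$ to the cusp, and it returns orbits to the side on which they left. The firing order is therefore decided in the passage near the cusp.

At a cusped node this passage forgets its input, apart from its sign, and the outcome is periodic. Near the Hopf bifurcation it amplifies its input, and the competition between the two effects produces the scale $\epsilon^{5/4}$. Well inside this scale the pair behaves in the limit like a fair coin. No parameter values have to be excluded for this to hold.

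Several questions remain open. We have not treated integer $\mu$ or the intermediate range $\epsilon^{5/4}\ll v_s-c\ll1$. The interval of $g$ is dictated by the elementary estimates in Lemma 4 and Proposition 6, and we do not expect it to be sharp. Finally, we have not followed the orbits with $\Theta$ very close to $\pi\mathbb Z$, which are the candidates for canards. Item 6 of Theorem 1 is thus a limit law for any finite number of cycles, and it does not assert the existence of a strange attractor for fixed $\epsilon$. Deciding that requires a global analysis of these remaining orbits.
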